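\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\begin{document}

\title[Failure of self-similarity for coarsening with encounters]{Generic failure of self-similarity in the Lifshitz--Slyozov--Wagner equation with encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lifshitz and Slyozov proposed in 1961 that occasional mergers of particles, called encounters, drive Ostwald ripening towards a universal self-similar state. This scenario is shown to fail at every sufficiently small volume fraction, both for the additive and for the constant coagulation kernel. Every self-similar profile with finite moments has an oscillatory instability. Moreover, for a residual set of initial data, decaying as fast as one wishes, the mean radius divided by $t^{1/3}$ has no limit, so that the rescaled solution does not converge, even weakly. The proof reduces the spectral problem to a feedback loop with a long delay. The gain of this loop is shown to exceed one by means of variance inequalities for log-concave measures.
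\end{abstract}

\maketitle

\section{Introduction}

In the late stage of a phase separation, large particles grow by diffusion at the expense of small ones, and from time to time two particles meet and merge. The density $f(t,x)$ of particles of volume $x>0$ at time $t\ge1$ then solves a growth-coagulation equation. In suitable units it reads
\begin{equation}\label{phys}
\partial_tf+\partial_x(gf)=\ep t^{-m}Q(f),\qquad g(t,x)=2\Big(\frac{x^{1/3}}{\bar r(t)}-1\Big),\qquad \bar r=\frac{M_{1/3}(f)}{M_0(f)},
\end{equation}
where $M_p(f):=\int_0^\infty x^pf(x)\,dx$ and
\begin{equation*}
Q(f)(x)=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy,
\end{equation*}
with $K(x,y)=(x+y)^m$. Here $\bar r$ is the mean radius. The total volume $M_1(f)$ is conserved and is normalized to one, and $\ep$ is proportional to the volume fraction. For $\ep=0$, \eqref{phys} is the Lifshitz--Slyozov--Wagner (LSW) equation \cite{LS,Wag}. The case $m=1$ is the LSW model with encounters \cite{LS,HNV}, and $m=0$ is the constant-kernel approximation of Brownian coagulation. In the variables $\tau=\log t$, $z=x/t$, $F=t^2f$, equation \eqref{phys} becomes
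\begin{align}
\partial_\tau F+\partial_z(VF)-F&=\ep Q(F),\qquad V(\tau,z)=\lambda(\tau)z^{1/3}-2-z,\label{eq}\\
\lambda&=2M_0(F)/M_{1/3}(F)=2t^{1/3}/\bar r.\label{lam}
\end{align}
Self-similar solutions to \eqref{phys} are the steady states of \eqref{eq}--\eqref{lam}.

The LSW theory predicts that $\lambda\to3$ and that $F$ approaches an explicit profile $\Phi_0$ supported in $[0,1]$. For $\ep=0$ this is false in general: Niethammer and Pego \cite{NP} showed that the long-time behavior depends sensitively on the largest particles present initially. Encounters continually create large particles from the bulk of the distribution. They were put forward in \cite{LS} as the mechanism which removes this dependence and yields a universal self-similar regime.

The Cauchy problem for growth-coagulation equations is studied in \cite{CG,Lau} for growth rates of Lifshitz--Slyozov type, and by Giri, Lauren\c{c}ot and Si \cite{GLS} for prescribed growth rates and singular kernels. Much less is known for large times. Herrmann, Niethammer and Vel\'azquez \cite{HNV} constructed, for $m=1$ and small $\ep$, an exponentially decaying self-similar profile, and proved that it is isolated in a suitable space. Profiles with fat tails are obtained for a simplified model in \cite{HLN}. Simulations of related models point to a universal limit \cite{GLT,ZMNA}. To our knowledge, the stability of the profile and the convergence towards it have remained open.

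The purpose of this article is to answer both questions in the negative. The mechanism is as follows. A particle created beyond $z=1$ needs a time $L\sim|\log\ep|$ to drift through the region near $z=1$, where $V$ almost vanishes. It then joins the bulk, whose mergers create the next generation. During one such cycle, a perturbation of frequency $\omega$ is multiplied by a factor which depends on $\omega$ but, to leading order, not on $\ep$. We prove that its modulus exceeds one for $\omega=2/5$. The passage from such a factor to eigenvalues with real part of order $1/L$ is familiar from differential equations with large delay \cite{LWY}. Oscillatory instabilities of a different origin are discussed for pure coagulation in \cite{HNV2}.

The results are stated in Section~\ref{s2}. Section~\ref{s3} deals with the Cauchy problem and its linearization. In Section~\ref{s4} we show that convergence of $\lambda$ forces convergence to a profile, and we describe the profiles as $\ep\to0$. The unstable eigenvalues are constructed in Section~\ref{s5}, and generic non-convergence is deduced in Section~\ref{s6}.

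\section{Assumption and main results}\label{s2}

\begin{assumption}\label{ass}
The following conditions are in force in the whole paper.
\begin{enumerate}[label=(\roman*)]
\item $K(x,y)=(x+y)^m$ with $m\in\{0,1\}$, and $0<\ep\le1/4$.
\item $\rho$ is an arbitrary continuous weight with $\rho(z)\ge e^z$, and the initial data belong to
\[
\mathcal D:=\big\{F_0\in C([0,\infty)):\ F_0\ge0,\ M_1(F_0)=1,\ \rho F_0\to0\text{ at infinity}\big\}.
\]
This is a complete metric space for the distance $\sup\rho|F_0-G_0|$.
\end{enumerate}
\end{assumption}

We put $\omega_p(z):=(1+z)^{-p}$. The space $X_p$ consists of the continuous functions $u$ on $[0,\infty)$ with $u/\omega_p\to0$ at infinity, and its norm is $\|u\|_p:=\sup|u|/\omega_p$. Narrow convergence means convergence against bounded continuous functions on $(0,\infty)$.

\begin{definition}
A solution is a non-negative function $F$, belonging to $C([0,\infty);X_p)$ for all $p$, which satisfies $M_1(F)=1$ and \eqref{eq}--\eqref{lam} in the sense of distributions. A profile is a non-negative measure $\Phi$ on $(0,\infty)$, with $M_1(\Phi)=1$ and finite moments of all orders $p\ge0$, which is a steady state of \eqref{eq}--\eqref{lam} in the sense of distributions.
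\end{definition}

The profiles of \cite{HNV} belong to this class.

\begin{proposition}\label{wp}
For each $F_0\in\mathcal D$ there is a unique solution with $F(0)=F_0$.
\end{proposition}

Our main result is that this solution typically does not become self-similar.

\begin{theorem}\label{main}
There is $\ep_0>0$, independent of $\rho$, with the following property. For every $\ep\in(0,\ep_0)$, the set of $F_0\in\mathcal D$ for which $\bar r(t)/t^{1/3}$ has a limit in $[0,\infty]$ as $t\to\infty$ is meagre in $\mathcal D$. In particular, for a dense $G_\delta$ set of initial data, $F(\tau)$ does not converge narrowly to any non-zero finite measure.
\end{theorem}

The cause is an instability of all profiles. Let $r:=z^{1/3}$ and
\begin{equation*}
v(z):=z+2-3r=(1-r)^2(r+2),\qquad
s(z):=\begin{cases}\int_0^zdz'/v(z'),&z<1,\\ \int_2^zdz'/v(z'),&z>1.\end{cases}
\end{equation*}
The LSW profile is $\Phi_0:=c_0e^{-s}v^{-1}\mathbf 1_{[0,1)}$, with $c_0$ fixed by $M_1(\Phi_0)=1$.

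\begin{theorem}\label{inst}
Let $\ep\in(0,\ep_0)$ and let $\Phi$ be any profile. Then $\Phi$ is positive and belongs to every $X_p$, and the following holds.
\begin{enumerate}[label=(\roman*)]
\item The linearization of \eqref{eq}--\eqref{lam} at $\Phi$, at fixed total volume, has an eigenvalue $\mu$ with
\[
\operatorname{Re}\mu\ge\frac1{6|\log\ep|},\qquad \operatorname{Im}\mu=\frac25+o(1)\quad\text{as }\ep\to0 .
\]
\item There are $\eta>0$ and compactly supported data in $\mathcal D$, arbitrarily close to $\Phi$ in $X_7$, whose solutions satisfy $\sup_\tau\|F(\tau)-\Phi\|_7>\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Encounters do select $\Phi_0$ at the level of steady states, since all profiles converge to $\Phi_0$ as $\ep\to0$ (Lemma~\ref{prof}). It is the attraction which fails. We do not determine the amplitude of the oscillations of $\bar r/t^{1/3}$, and for compactly supported data we only prove Theorem~\ref{inst}(ii). The threshold $\ep_0$ is not explicit and the unstable modes grow like a small power of $t$, so there is no conflict with the simulations quoted above.
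\end{remark}

\section{Characteristic curves and the Cauchy problem}\label{s3}

\subsection{Preliminary estimates}
For a non-negative measure $G$ we set $W_G(z):=G((z,\infty))$ and
\[
a_G(z):=\int(z+y)^mG(dy),\qquad \J_G^+u:=z^m\,G*u+m\,W_G*u,\qquad \J_Gu:=\J_G^+u-a_Gu,
\]
where $*$ is the convolution on $[0,z]$. Differentiation gives, with $h=-H'$,
\begin{equation}\label{dJ}
-(\J_GH)'=z^m\,G*h-a_Gh-z^mH(0)\,G .
\end{equation}
Therefore, whenever $M_1(F_1)=M_1(F_2)$,
\begin{equation}\label{GH}
\int_z^\infty\big(Q(F_1)-Q(F_2)\big)=\J_GH,\qquad G:=\frac{F_1+F_2}2,\quad H:=W_{F_1}-W_{F_2}.
\end{equation}
For $0<y<z$ and $p\ge1$, the ratio $\omega_p(z-y)/\omega_p(z)$ is at most $(1+y)^p$ and at most $1+py(1+y)^p/(1+z)$. Hence
\begin{equation}\label{Jw}
\J_G\omega_p\le N_p(G)\,\omega_p,\qquad N_p(G):=(p+1)\int(1+y)^{p+1}G(dy).
\end{equation}

If $F$ solves \eqref{eq} with $M_1=1$, then $M_0'\le M_0$ and, for integers $p\ge2$,
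\begin{equation}\label{mom}
M_p'\le p\lambda M_{p-2/3}-\tfrac12M_p+C_p\sum_{1\le i,j<p}M_iM_j ,
\end{equation}
because $p-1-\ep p\ge1/2$. H\"older's inequality and \eqref{lam} give
\begin{equation}\label{hold}
M_0\le(\lambda/2)^3,\qquad M_{1/3}\ge M_2^{-2/3},\qquad \lambda M_{4/3}\le2M_0M_2 .
\end{equation}
It follows that $\lambda$, $1/M_{1/3}$ and all moments are a priori bounded on bounded time intervals. If $\lambda\le\Lambda$ for all times, then each $M_p$ is bounded, and eventually so by a constant depending only on $p$ and $\Lambda$.

For continuous $\lambda$, let $\xi(\tau;t,z)$ be the characteristic curve defined by $\partial_\tau\xi=V(\tau,\xi)$ and $\xi(t;t,z)=z$. Since $V(\tau,0)=-2$, these curves leave $(0,\infty)$ transversally and $\partial_zV$ is integrable along them. Thus backward characteristics are unique and global, and depend continuously on their data and on $\lambda$. No boundary condition is needed.

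We shall use the comparison principle for equations $\partial_\tau u+V\partial_zu=bu+\mathcal Pu+S$, understood along characteristics, where $b$ is continuous and $\mathcal P$ is a positive operator with $b\omega_2+\mathcal P\omega_2\le C\omega_2$. It states that a subsolution in $C([0,T];X_2)$ stays below any non-negative supersolution which dominates it initially. To see this, add $\delta e^{C'\tau}\omega_2$ to the supersolution and consider a first contact point. The principle applies to $F$, since
\begin{equation}\label{char}
\partial_\tau F+V\partial_zF=\big(2-\tfrac\lambda3z^{-2/3}\big)F+\ep Q(F)\le2F+\ep\J_FF .
\end{equation}

\subsection{The equation for differences}
Let $F_1,F_2$ be two solutions, with mean fields $\lambda_i$ and velocities $V_i$. By \eqref{GH}, $H$ solves
\begin{equation}\label{lin}
\partial_\tau u+V_1\partial_zu=u+\ep\J_Gu+\ell(u)\,z^{1/3}F_2,
\end{equation}
where
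\[
\ell(u):=\frac1{M_{1/3}(F_2)}\Big(2u(0)-\frac{\lambda_1}3\int_0^\infty z^{-2/3}u\,dz\Big),\qquad \ell(H)=\lambda_1-\lambda_2 .
\]
Moreover, $H$ belongs to $X^0:=\{u\in X_2:\int u=0\}$. For $F_1=F_2=F$, equation \eqref{lin} on $X^0$ is the linearization at $F$ at fixed total volume. We denote its evolution operators by $\U_F(\tau,t)$.

\begin{lemma}\label{evol}
Let $F_1,F_2\in C([0,T];X_7)$ be non-negative with $M_1(F_i)=1$, and define $\lambda_1$ by \eqref{lam}.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{lin} generates a strongly continuous evolution family on $X_2$, bounded in terms of $T$ and the norms of $F_1,F_2$.
\item This family converges strongly, uniformly in time, along any bounded sequence of pairs for which $W_{F_1}$ converges in $C([0,T];X_2)$ and $F_2$ converges in $C([0,T];X_7)$.
\item Solutions satisfy $\frac d{d\tau}\int u=\ep m\int u$.
\end{enumerate}
Assertions (i) and (ii) also hold if the last term of \eqref{lin} is replaced by $-\ep\vartheta\J_G^+u$ with $\vartheta\in C_c([0,\infty))$.
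\end{lemma}

\begin{proof}
Omit the last term and replace $\J_G$ by $\vartheta_n\J_G$, where $0\le\vartheta_n\le1$ is a cut-off equal to one on $[0,n]$. This is a bounded perturbation of the transport equation, so (i) and (ii) follow from the Duhamel series. By \eqref{Jw} and comparison, the truncated families are bounded on $X_2$ and on $X_4$ independently of $n$. Since $\|(1-\vartheta_n)\J_Gu\|_2\le C\|u\|_4/n$, they converge at the rate $1/n$ as operators from $X_4$ to $X_2$, uniformly with respect to the coefficients. By density, (i) and (ii) hold without truncation, and uniqueness follows by comparison. Either choice of the last term is again a bounded perturbation. Finally, (iii) is obtained by integrating \eqref{lin}, first for data in $X_4$ and then by density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wp}]
Uniqueness follows from Lemma~\ref{evol}. For existence we use characteristics and weak compactness, as in \cite{CG,Lau,GLS}. Fix $T,\delta>0$. Replace $K$ by $\min\{x+y,n\}^m$, and $\lambda(\tau)$ by the value of $2M_0/\max\{M_{1/3},\delta\}$ at time $(\tau-1/n)_+$. On successive intervals of length $1/n$ the growth rate is then prescribed and the kernel is bounded, so the contraction principle gives a non-negative solution.

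On $[0,T]$, the quantities $M_0$ and $\lambda$, and then all moments, are bounded independently of $n$. So are the norms in $X_p$, by \eqref{char} and the proof of \eqref{Jw}. A subsequence thus converges weakly in $L^1((1+z)^pdz)$ for all $p$, uniformly in time. The limit $F$ solves \eqref{eq} with $\lambda=2M_0/\max\{M_{1/3},\delta\}$. Integration along characteristics shows first that $F\in C([0,T];L^1)$, hence that $Q(F)$ is continuous, and then that $F$ is continuous. As long as $M_{1/3}\ge\delta$ we have \eqref{lam} and $M_1=1$, so \eqref{mom}--\eqref{hold} bound $M_{1/3}$ from below independently of $\delta$. For small $\delta$ the cut-off is therefore inactive on $[0,T]$.
\end{proof}

The above bounds are uniform on bounded subsets of $\mathcal D$. By Lemma~\ref{evol}, the map $F_0\mapsto W_F$ is thus continuous from $\mathcal D$ to $C([0,T];X_2)$.

\section{Solutions with a constant mean field}\label{s4}

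An \emph{entire solution} is a vaguely continuous family $(F(\tau))_{\tau\in\mathbb R}$ of non-negative measures on $(0,\infty)$, with $M_1=1$ and bounded moments of every order $p\ge0$, which solves \eqref{eq} with a \emph{constant} $\lambda\ge0$. Profiles are examples. Testing with $z$ gives \eqref{lam} for a.e. $\tau$. The function $W=W_F$ satisfies
\begin{equation}\label{W}
\partial_\tau W+V\partial_zW=W+\ep P,\qquad P(\tau,z):=\frac12\Big(\iint_{x,y\le z<x+y}-\iint_{x,y>z}\Big)K\,dF\,dF .
\end{equation}
If $F$ vanishes on $\mathbb R\times(b,\infty)$, then so does $P$, and $F$ vanishes on $\mathbb R\times(b/2,\infty)$. Iteration would give $F=0$, so this never happens.

If $\lambda\ge3$, then $V(1)\ge0$. Since $P(\tau,1)\ge-W(\tau,1)$, testing with approximations of $\mathbf 1_{(1,\infty)}$ gives
\begin{equation}\label{grow}
\partial_\tau W(\tau,1)\ge(1-\ep)W(\tau,1).
\end{equation}
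As $W(\tau,1)\le M_1=1$, this forces $W(\cdot,1)=0$, which was just excluded. Thus $\lambda<3$. By \eqref{mom} and \eqref{hold}, all entire solutions satisfy
\begin{equation}\label{unif}
M_p\le C_p,\qquad M_0\ge1/M_2\ge1/C_2,\qquad |P|\le C_p\omega_p,
\end{equation}
with constants independent of $\ep$. We take $\ep_0$ so small that $\ep N_p\le1/8$ for $p\le8$, and we shall decrease it finitely many times. Put
\[
v_\ep:=-V\ge v,\qquad s_\ep(z):=\int_0^z\frac{dz'}{v_\ep(z')},\qquad L:=s_\ep(2),\qquad \psi_\ep:=\frac{\ep e^{s_\ep}}{v_\ep}.
\]
Since $v_\ep'\le1$, the function $\psi_\ep$ is non-decreasing, and letting $z\to\infty$ gives $\psi_\ep\le C\ep e^L$. We also fix $R\ge2$ such that $v\ge\frac34(1+z)$ on $[R,\infty)$. Then
\begin{equation}\label{outer}
-v_\ep\omega_4'-\ep\J_F\omega_4\ge\tfrac52\omega_4\quad\text{on }[R,\infty).
\end{equation}

Suppose that $\partial_\tau u-v_\ep\partial_zu=u+\ep S$ on $\mathbb R\times(0,\infty)$, with $u,S=O(\omega_2)$, and let $q$ be the trace of $u$ at $z=0$. Integration along the lines $\tau+s_\ep=\text{const}$ gives, almost everywhere,
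\begin{equation}\label{rep}
u(\tau,z)=e^{-s_\ep(z)}q(\tau+s_\ep(z))+O(\ep\|S\|_{L^\infty}),\qquad q(\tau)=\int_0^\infty\psi_\ep(z)S(\tau-s_\ep(z),z)\,dz .
\end{equation}
Limits as $\ep\to0$ are taken below along arbitrary sequences of entire solutions. Since these may be translated in time, the limits are uniform in $\tau$.

\begin{lemma}\label{asym}
As $\ep\to0$, we have $\lambda\to3$, $F(\tau)\to\Phi_0$ vaguely, and $\ep e^L\to\theta\in(0,\infty)$, where
\begin{equation}\label{theta}
c_0=\frac\theta2\iint_{x+y>1}K(x,y)\,e^{s(x+y)}\Phi_0(x)\Phi_0(y)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{rep} to $u=W$, for which $q=M_0$. By \eqref{unif}, $\ep e^L\ge c>0$. Hence $L\to\infty$ and $\lambda\to3$. Consequently $s_\ep\to s$ on $[0,1)$ and $s_\ep-L\to s$ on $(1,\infty)$. Since $\int W\,dz=1$, any weak-$*$ limit $q_*$ of $q$ satisfies
\begin{equation}\label{wiener}
\int_0^1e^{-s(z)}\big(q_*(\tau+s(z))-c_0\big)\,dz=0,\qquad\tau\in\mathbb R .
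\end{equation}
In the variable $s\in(0,\infty)$, the kernel $e^{-s}v$ of this convolution is positive and strictly decreasing, so its Fourier transform has no real zero. Wiener's Tauberian theorem gives $q_*=c_0$. Hence $F(\tau)\to\Phi_0$. By dominated convergence in the second formula of \eqref{rep}, $q/(\ep e^L)$ converges uniformly to one half of the double integral in \eqref{theta}. This proves the last claim.
\end{proof}

\begin{lemma}\label{uniq}
If $\ep<\ep_0$, there is at most one entire solution for each $\lambda$.
\end{lemma}

\begin{proof}
Otherwise, take distinct $F_1,F_2$ along a sequence $\ep\to0$. With the notation \eqref{GH}, we have $\partial_\tau H-v_\ep\partial_zH=H+\ep\J_GH$. Normalize $H$ so that $\operatorname{ess\,sup}|H|/\omega_4=1$. On $(R,\infty)$, the values of $H$ on $[0,R]$ enter only through a source term $O(\ep\omega_4)$, and $H/\omega_4\to0$ as $z\to\infty$, uniformly in $\tau$. Integrating along characteristics from $\tau=-\infty$ and comparing with \eqref{outer}, we get $|H|\le C\ep\omega_4$ there. By \eqref{rep}, the trace $q$ of $H$ therefore satisfies $c\le\|q\|_{L^\infty}\le1$. After a translation in time,
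\begin{equation}\label{contra}
\Big|\int_0^\infty\psi_\ep(z)\,(\J_GH)(-s_\ep(z),z)\,dz\Big|\ge\frac c2 .
\end{equation}
On the other hand, $\int H\,dz=0$. As in \eqref{wiener}, all translates of $q$ converge weakly-$*$ to zero, and hence so does $H(\tau,\cdot)$.

We show that the integral in \eqref{contra} tends to zero. Since $\psi_\ep$ is bounded, $\psi_\ep\to0$ on $[0,1)$ and $|\J_GH|\le C\omega_3$, it suffices to integrate over a compact interval of $(1,\infty)$. There $a_GH\to0$ and $W_G*H\to0$, so only the term $z^mG*H$ remains.

Parametrize the interval by a characteristic $z(t)$, with $t\in[0,t_1]$ after a further shift of time; here $t_1$ is bounded. Replace $H$ by $e^{-s_\ep}q(t+s_\ep)$, and $G(t)$ by $e^t$ times the image of $G(0)$ under the flow. Both errors are $O(\ep)$. As $G(0)\to\Phi_0$, it is enough to prove that
\[
\int_0^{t_1}\kappa(t)\,e^{-s_\ep(x(t))}\,q\big(t+s_\ep(x(t))\big)\mathbf 1_{y(t)>0}\,dt\to0,\qquad x(t):=z(t)-y(t),
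\]
when $\kappa$ is continuous and $y$ is a characteristic with $y(0)$ converging in $(0,1)$. The times at which $x(t)$ is close to or above $1$ contribute little, owing to the exponential. Elsewhere the phase $t+s_\ep(x(t))$ converges in $C^1$, and the derivative of the limit is
\[
\big(v(x)+v(y)-v(x+y)\big)/v(x).
\]
At a zero of the numerator we have $x'=-v(x)<0$ and $y'<0$. As $v$ is strictly convex, the numerator then has a positive derivative. The critical points are thus isolated. Away from them we take the phase as the variable of integration, and weak-$*$ convergence of $q$ concludes the proof.
\end{proof}

\begin{corollary}\label{narrow}
Let $\ep<\ep_0$ and let $F$ be a solution for which $\lambda(\tau)$ has a finite limit. Then $F(\tau)$ converges to a profile, narrowly and with all its moments.
\end{corollary}

\begin{proof}
All moments are bounded, by \eqref{mom} and \eqref{hold}. Hence the translates $F(\tau+\cdot)$ are relatively compact for vague convergence, locally uniformly in time. Their limits are entire solutions. (No problem arises at the origin, as $\phi(x+y)-\phi(x)-\phi(y)$ vanishes on the axes for $\phi\in C_c(0,\infty)$.) By Lemma~\ref{uniq} the limit is unique and invariant under translations, so it is a profile. The moments of positive order converge, and so does $M_0=\lambda M_{1/3}/2$.
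\end{proof}

\begin{lemma}\label{prof}
For $\ep<\ep_0$, profiles are positive and belong to every $X_p$. They converge to $\Phi_0$ in every $X_p$ as $\ep\to0$.
\end{lemma}

\begin{proof}
By \eqref{W}, the flux $j:=v_\ep\Phi$ equals $W+\ep P$. Hence $\Phi$ has a bounded density, which is then continuous and rapidly decreasing. It is positive because $P\ge-CW$ and $W>0$. Moreover,
\begin{equation}\label{flux}
(e^{s_\ep}j)'=-\ep e^{s_\ep}Q(\Phi),
\end{equation}
so $e^{s_\ep}j\le C$ by Lemma~\ref{asym}. The convergence is uniform on compact subsets of $[0,1)$ by \eqref{rep}. On the rest of the half-line we use $\Phi\le Ce^{-s_\ep}/v_\ep$, whose right-hand side decreases on $[1/2,\infty)$, together with $\Phi\le C_p\omega_p$ on $[2,\infty)$.
\end{proof}

\section{Unstable eigenvalues}\label{s5}

\subsection{Reduction to a gain inequality}
Let $D:=v\partial_z=\partial_s$, $k:=r/v$ and $\mu_0:=2i/5$. We consider two solutions to
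\begin{equation}\label{ode}
\mu_0u-Du=k .
\end{equation}
The first one, $\qq$, is defined on $[0,1)$ and satisfies $\int_0^1e^{-s}\qq\,dz=0$. It is uniquely determined, since $\int_0^1e^{(\mu_0-1)s}dz\ne0$ as noted after \eqref{wiener}. The second one, $\pp$, is defined on $[0,1)\cup(1,\infty)$ and satisfies $D^3\pp\to0$ as $z\to1$. It is unique because $|e^{\mu_0s}|=1$, and it is constructed in \eqref{pe} below.

Let $\E$ be the expectation for the probability measure on the triangle $\{x<1,\ y<1,\ Z:=x+y>1\}$ with density proportional to $Z^me^{s(Z)}\Phi_0(x)\Phi_0(y)$. Define
\begin{equation*}
\mathsf A:=\qq(0)-\pp(0),\qquad \mathsf B:=\E\Big[e^{-\mu_0s(Z)}\Big(\frac{2(\qq-D\qq)(x)}{1-\mu_0}-\pp(Z)\Big)\Big].
\end{equation*}
The ratio $\mathsf B/\mathsf A$ is the factor described in the introduction.

\begin{proposition}\label{gain}
For $m=0$ and for $m=1$, we have $|\mathsf B|\ge\frac65|\mathsf A|>0$.
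\end{proposition}

We postpone the proof and first derive the spectral instability.

\begin{proof}[Proof of Theorem~\ref{inst}(i)]
We look for $\mu$ and a continuous function $H=O(\omega_4)$ such that
\begin{equation}\label{eig}
(\mu-1)H-v_\ep H'=r\Phi+\ep\J_\Phi H,\qquad\int_0^\infty H\,dz=0 .
\end{equation}
Integrating \eqref{eig} gives $\ell(H)=1$, so that $e^{\mu\tau}H$ is a non-trivial solution to \eqref{lin} with $F_1=F_2=\Phi$. We take
\[
\mu=\frac{2\pi i\lfloor L/(5\pi)\rfloor+\zeta}{L},
\]
with $\zeta$ in a fixed disc of $\mathbb C$. Then $\mu\to\mu_0$ and $e^{-\mu L}=e^{-\zeta}$. All the objects below are holomorphic in $\zeta$, and all limits are uniform in $\zeta$.

\emph{Step 1: solution with a jump at $R$.} On $[0,R]$, the first equation of \eqref{eig} is a Volterra equation. Once $H(0)$ is prescribed, its solution is
\[
H(z)=H(0)e^{(\mu-1)s_\ep(z)}-\int_0^ze^{(\mu-1)(s_\ep(z)-s_\ep)}\,r\Phi\,ds_\ep+O\big(\ep(1+|H(0)|)\big).
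\]
On $(R,\infty)$ we regard $r\Phi+\ep\J_\Phi^+(H\mathbf 1_{[0,R]})$ as a source. It is $o(1)(1+|H(0)|)\omega_4$ by Lemma~\ref{prof}. We invert $\mu-1+\ep a_\Phi-v_\ep\partial_z$ from infinity and expand in powers of $\ep\J_\Phi^+$. The series is dominated term by term by a positive series, whose partial sums are $o(1)(1+|H(0)|)\omega_4$ by \eqref{outer}.

The coefficient of $H(0)$ in $\int H$ tends to $\int_0^1e^{(\mu_0-1)s}dz\ne0$, so the condition $\int H=0$ determines $H(0)$. With this choice, Lemma~\ref{prof} gives
\begin{equation}\label{H0}
\sup|H-H_0|/\omega_4\to0,\qquad H_0:=c_0e^{-s}\qq\,\mathbf 1_{[0,1)}.
\end{equation}
The function $H$ is continuous at $R$ if and only if
\begin{equation}\label{disp}
H(0)=I_1+I_2,\qquad I_1:=\int_0^\infty e^{(1-\mu)s_\ep}r\Phi\,ds_\ep,\quad I_2:=\int_0^\infty\psi_\ep e^{-\mu s_\ep}\J_\Phi H\,dz .
\end{equation}
By Lemma~\ref{asym},
\begin{equation}\label{psi}
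|\psi_\ep e^{-\mu s_\ep}|\le C(1+z)^{1/2},\qquad \psi_\ep e^{-\mu s_\ep}\to\theta e^{-\zeta}\,\frac{e^{(1-\mu_0)s}}v\,\mathbf 1_{(1,\infty)}\quad\text{for }z\neq1 .
\end{equation}

\emph{Step 2: the limit of $I_2$.} We have $-H_0'=(\qq-D\qq)\Phi_0$. By \eqref{dJ}, $-(\J_{\Phi_0}H_0)'=z^m\Phi_0*(-H_0')$ on $(1,\infty)$. Using \eqref{H0}, \eqref{psi}, an integration by parts and \eqref{theta}, we find
\[
I_2\to c_0e^{-\zeta}\,\E\Big[e^{-\mu_0s(Z)}\,\frac{2(\qq-D\qq)(x)}{1-\mu_0}\Big].
\]

\emph{Step 3: the limit of $I_1$.} Let $D_\ep:=v_\ep\partial_z$ and $k_\ep:=r/v_\ep$. We have $D_\ep(\phi/v_\ep)=(v_\ep\phi'-v_\ep'\phi)/v_\ep$. By induction, on $[1/2,2]$ the function $v_\ep D_\ep^nk_\ep$ is a sum of terms $\phi\,v_\ep^a(v_\ep')^b$ with $2a+b\ge n$ and $\phi$ smooth uniformly in $\ep$. Since $(v_\ep')^2\le Cv_\ep$ there, we get $|D_\ep^nk_\ep|\le Cv_\ep^{n/2-1}$. Define
\begin{equation}\label{pe}
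\pp_\ep(z):=\sum_{n=0}^3\frac{D_\ep^nk_\ep(z)}{\mu^{n+1}}+\frac1{\mu^4}\int_z^1e^{\mu(s_\ep(z)-s_\ep)}D_\ep^4k_\ep\,ds_\ep,\qquad z\in[1/2,2].
\end{equation}
Then $\mu\pp_\ep-D_\ep\pp_\ep=k_\ep$, and we extend $\pp_\ep$ to $[0,\infty)$ by this equation. The integrand in \eqref{pe} is bounded with respect to $dz$. Hence $|v_\ep\pp_\ep|\le C(1+z)^2$, and $\pp_\ep$ converges for $z\ne1$. The limit solves \eqref{ode} and its image under $D^3$ tends to zero at $z=1$, so it is $\pp$.

Now $r\Phi=k_\ep j$ and $e^{-\mu s_\ep}k_\ep=-D_\ep(e^{-\mu s_\ep}\pp_\ep)$. Integrating by parts and using \eqref{flux}, \eqref{psi} and \eqref{theta}, we obtain
\[
I_1=j(0)\pp_\ep(0)-\int_0^\infty\psi_\ep e^{-\mu s_\ep}v_\ep\pp_\ep\,Q(\Phi)\,dz\to c_0\pp(0)-c_0e^{-\zeta}\,\E\big[e^{-\mu_0s(Z)}\pp(Z)\big].
\]

Altogether, $H(0)-I_1-I_2\to c_0(\mathsf A-e^{-\zeta}\mathsf B)$. By Proposition~\ref{gain}, the limit has a zero with real part at least $\log(6/5)>1/6$. By Hurwitz's theorem, \eqref{disp} has a solution $\zeta$ nearby. Since $L\sim|\log\ep|$ and the sequence of profiles was arbitrary, the proof is complete.
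\end{proof}

\subsection{Proof of the gain inequality}
In this subsection $\mu=\mu_0=0.4\,i$. We use two facts on a probability density $e^{-\Psi}$ on an open convex subset of $\mathbb R^n$, with $\Psi$ smooth and convex:
\begin{equation}\label{BL}
\Var\phi\le\E\big[\nabla\phi\cdot(\nabla^2\Psi)^{-1}\nabla\phi\big]\quad\text{if }\nabla^2\Psi>0,\qquad\qquad\Var\Psi\le n .
\end{equation}
The first is the Brascamp--Lieb inequality \cite[Theorem~4.1]{BL}. The second is due to Nguyen and to Wang, see \cite[Theorem~2.3]{FMW}.

Set $\chi:=z/v-1=(3r-2)/v$, $h:=D\chi$, $h_1:=Dh$ and $h_2:=Dh_1$. Then $k=\chi+h$ and
\[
h=\frac2{(1-r)(r+2)},\qquad h_1=\frac{2(2r+1)}{3r^2(r+2)},\qquad h_2=-\frac{2(1-r)^2(4r^2+7r+4)}{9r^5(r+2)} .
\]
The function $|h_2|$ decreases on $(0,1)$ and increases on $(1,2)$. On these intervals put
\[
\mathcal R(z):=\int_z^1e^{\mu(s(z)-s)}\,dh_2,\qquad\Gamma:=\frac{h_1}\mu+\frac{h_2+\mathcal R}{\mu^2}.
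\]
Then
\begin{equation}\label{Gam}
|\mathcal R|\le|h_2|,\qquad D\Gamma=\mu\Gamma-h_1=\frac{h_2+\mathcal R}\mu,\qquad D^2\Gamma=\mathcal R .
\end{equation}
Substitution in \eqref{ode} shows that
\begin{equation}\label{Y}
\mu^2\pp=\mu\chi+(1+\mu)(h+\Gamma),\qquad\mu^2\qq=\mu\chi+(1+\mu)Y,\qquad DY=\mu(Y-h).
\end{equation}
Since $e^{-s}\chi=-(ze^{-s})'$, both $\chi$ and $Y$ have zero integral against $e^{-s}dz$ on $(0,1)$.

We expand around the points $z_-:=(3(2^{1/3}-1))^{3/2}$ and $z_+:=2z_-$, at which $v$ takes the same value $v_*$, with $1/v_*=25.356\ldots$. On each side of $z=1$, up to a constant,
\[
s=\frac1{1-r}+\frac53\log|1-r|+\frac43\log(r+2).
\]
The numbers below are obtained by evaluating the preceding elementary functions. Rounded values are
\[
\begin{array}{c|ccccc}
&r&s&h&h_1&h_2\\\hline
z_-&0.883042&4.4611&5.9313&0.82028&-0.02612\\
z_+&1.112563&-6.493&-5.7084&0.55807&-0.00888
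\end{array}
\]
Define
\[
A:=-\frac{\mu^2e^{\mu s(z_-)}}{1+\mu}\,\mathsf A,\qquad B:=\frac{\mu^2e^{\mu s(z_+)}}{1+\mu}\,\mathsf B .
\]
Then $Y=h+\Gamma-Ae^{\mu(s-s(z_-))}$, and we have to compare $|B|$ with $|A|$.

\begin{lemma}\label{lemA}
$|A-3.586\,e^{i\pi/4}|\le0.54$.
\end{lemma}

\begin{proof}
Let $z_0:=8/27$ and $s_0:=s(z_0)=0.5525\ldots$, so that $\chi(z_0)=0$ and $h(z_0)=9/4$. Regarding all functions as functions of $s$, we have
\[
Y=Y(z_0)e^{\mu(s-s_0)}-\mu\chi-\mu^2\int_{s_0}^se^{\mu(s-s')}\chi\,ds' .
\]
We integrate this against $e^{-s}dz$. By \eqref{BL} with $n=1$, the variance of $s$ under the normalized measure is at most one, so the mean of $e^{\mu s}$ has modulus at least $1-|\mu|^2/2=0.92$. Next, $\int\chi e^{-s}dz=0$ means $\int_0^\infty re^{-s}ds=2/3$, and Jensen's inequality gives $\int e^{-s}dz=\int r^3e^{-s}ds\ge8/27$.

By Fubini's theorem and the bounds $\int_z^1e^{-s}\le ve^{-s}$ and $\int_0^ze^{-s}\le z$,
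\[
\int_0^1e^{-s}\Big(\int_{s_0}^s\chi\,ds'\Big)dz\le\int_{s_0}^\infty(3r-2)e^{-s}ds+\int_0^{z_0}\frac{z(v-z)}{v^2}\,dz\le0.4\,e^{-s_0}+\frac2{27}\le0.305 .
\]
Here we used that $r$ is concave in $s$ and that $r<0.8$ at $s=s_0+1$. Hence $|Y(z_0)|\le0.16\cdot0.305\cdot27/(8\cdot0.92)\le0.18$.

Let $\Delta:=s(z_-)-s_0\approx3.9086$. In the equation for $Y$, replace the concave function $h$ on $[s_0,s(z_-)]$ by its chord, whose slope is $\beta\approx0.9419$. This changes $Y(z_-)$ by at most
\[
|\mu|\Big(\chi(z_-)-\frac\Delta2\big(\tfrac94+h(z_-)\big)\Big)\le0.4\,(16.461-15.987)\le0.19 .
\]
Also $|\mathcal R(z_-)/\mu^2|\le0.164$. Thus, up to an error $0.534$, the number $A=(h+\Gamma-Y)(z_-)$ equals
\[
\frac{h_1(z_-)-\beta}\mu+\frac{h_2(z_-)}{\mu^2}+\Big(\frac94+\frac\beta\mu\Big)e^{\mu\Delta}\approx2.534+2.537\,i ,
\]
which is within $0.004$ of $3.586\,e^{i\pi/4}$.
\end{proof}

We now introduce the random variables
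\[
w_1:=s(x)-s(z_-),\qquad w_2:=s(y)-s(z_-),\qquad\sigma:=s(Z)-s(z_+),\qquad U:=w_1+w_2-\sigma .
\]
The function $s$ is convex on $(0,1)$ and concave on $(1,2)$. Hence $U=U_1+U_2+U_3$ with
\[
U_1:=w_1-\frac{x-z_-}{v_*}\ge0,\qquad U_2:=w_2-\frac{y-z_-}{v_*}\ge0,\qquad U_3:=\frac{Z-z_+}{v_*}-\sigma\ge0 .
\]
For the same reason $Z$ and $\sigma$ are concave functions of $(w_1,w_2)$. In these coordinates the density is proportional to $Z^me^{-U}$ and is log-concave. Integration by parts in $w_1$ gives
\begin{equation}\label{ibp}
\E\big[e^{-\nu\sigma}(\phi-D\phi)(x)\big]=\E\Big[e^{-\nu\sigma}(v\phi)(x)\Big(\frac{1-\nu}{v(Z)}+\frac mZ\Big)\Big],\qquad\nu\in\{0,\mu\}.
\end{equation}
For the functions $\phi$ used below there are no boundary terms, as the density vanishes to infinite order on the boundary of the triangle.

\begin{lemma}\label{lemP}
Let $\bar\sigma:=\E\sigma$, $\bar U:=\E U$ and $d:=\bar\sigma+\bar U=2\E w_1$. Then
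\begin{gather}
0\le\bar\sigma\le7,\qquad0\le\bar U\le2.32,\qquad\Big|\E\Big[e^{-\mu\sigma}\Big(\sigma+\frac{3\mu}{1-\mu}\Big)\Big]\Big|\le\bar\sigma,\label{means}\\
\Var\sigma\le3.46,\qquad\Var(w_1-\sigma)\le4.82+0.16\,d.\label{vars}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar v:=(v(x)+v(y))/2$, $\varrho:=\bar v/v(Z)$ and $\alpha:=v'(z_+)\in(0,1/3)$. Note that $v'(z_-)=2\alpha-2/3$. The function $v$ is convex, and $D^2(1/v)=v'^2/v-v''>0$ on $(1,2)$. The corresponding tangent line inequalities give
\[
1-\alpha\sigma\le v_*/v(Z)\le1+3\alpha(\varrho-1).
\]
In particular $\sigma-3+3\varrho\ge0$. By \eqref{ibp} with $\phi=1$ and symmetry,
\[
\E\Big[e^{-\nu\sigma}\Big(\sigma+\frac{3\nu}{1-\nu}\Big)\Big]=\E\Big[e^{-\nu\sigma}\Big(\sigma-3+3\varrho+\frac{3m\bar v}{(1-\nu)Z}\Big)\Big].
\]
The modulus of the last integrand for $\nu=\mu$ is at most its value for $\nu=0$. This proves $\bar\sigma\ge0$ and the last claim of \eqref{means}. Also $\sigma\le-s(z_+)\le7$. The case $\nu=0$ further gives $\E\varrho\le1$, whence $\E[1/v(Z)]\le1/v_*$.

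By convexity, $U\le\sum_iw_i\partial_{w_i}U$, where $\partial_{w_1}U=1-v(x)/v(Z)$. Moreover $w_1v(x)\le x-z_-$. Hence \eqref{ibp} with $\phi=s-s(z_-)$ and $\nu=0$ gives $\bar U\le2+m\E[1-z_+/Z]\le3-z_-\le2.32$.

We turn to the variances. In the coordinates $(w_1,w_2)$ we have $\nabla\sigma=(v(x),v(y))/v(Z)$ and
\[
\nabla^2U=\frac{\operatorname{diag}\big(|vv'|(x),|vv'|(y)\big)}{v(Z)}+v'(Z)\nabla\sigma\otimes\nabla\sigma .
\]
The function $(z-1)v'/v=1+\frac32h_1$ is at least $2$ on $(0,1)$ and at least $1.68$ on $(1,2)$. Therefore
\begin{align*}
\frac1{v(Z)\,\nabla\sigma\cdot(\nabla^2U)^{-1}\nabla\sigma}&=\frac{v'}v(Z)+\Big(\frac v{|v'|}(x)+\frac v{|v'|}(y)\Big)^{-1}\\
&\ge\frac{1.68}{Z-1}+\frac2{2-Z}\ge\big(\sqrt{1.68}+\sqrt2\big)^2\ge7.34 .
\end{align*}
As $-m\log Z$ is convex, \eqref{BL} gives $\Var\sigma\le1/(7.34\,v_*)\le3.46$.

The density is also log-concave in the coordinates $(x,y)$. Indeed, $Z^me^{s(Z)}$ is log-concave and, with $b=1/r-1$,
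\[
-v^2(\log\Phi_0)''=2b-b^2+\tfrac43b^3+\tfrac{11}3b^4+\tfrac43b^5\ge\frac{2b}{1+b}=2(1-r).
\]
Thus \eqref{BL} gives $\Var(w_1-w_2)\le\E[1/(1-x^{1/3})]$. The function $1/(1-r)$ is concave in $s$, with slope $(r+2)/(3r^2)$. Its tangent at $z_-$ yields $\Var(w_1-w_2)\le8.551+0.617\,d$.

Next, $\Var(U-m\log Z)\le2$ by \eqref{BL}, and $\sigma-m\log Z$ is a $1$-Lipschitz function of $\sigma$. Hence $\Var(U-\sigma)\le(\sqrt2+\sqrt{3.46})^2\le10.725$. Finally, $2(w_1-\sigma)=(w_1-w_2)+(U-\sigma)$, and the two terms are uncorrelated by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gain}]
Insert \eqref{Y} in the definition of $\mathsf B$. By \eqref{ibp} with $\phi=z/v$, the terms containing $\chi$ reduce to a constant. With $\mathsf f:=h/(1-\mu)+\Gamma$ we obtain
\begin{equation}\label{B}
\begin{split}
B&=\E\big[e^{-\mu\sigma}\Xi\big]-2A\,\E\big[e^{\mu(w_1-\sigma)}\big],\\
\Xi&:=\mathsf f(x)+\mathsf f(y)-(h+\Gamma)(Z)+\frac{\mu(m-1-\mu)}{1-\mu^2}.
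\end{split}
\end{equation}

\emph{Step 1: linearization of $\Xi$.} The function $\mathsf g:=h-\frac23s$ satisfies
\[
\mathsf g'(z)=\frac{2(1+3/r+1/r^2)}{3(1-r)(r+2)^2}.
\]
It is convex on $(1,2)$, so it lies above its tangent at $z_+$ there. On $(0,1)$, $\mathsf g'$ is log-convex in $r$ and increasing at $z_-$. The difference between $\mathsf g$ and its tangent at $z_-$ is therefore minimal at $z_-$ or at $0$. Its value at $0$ exceeds $0.7$, so it is non-negative. These two facts read
\begin{align*}
0\le h(z_-)+h_1(z_-)w_1-h(x)&\le\big(h_1(z_-)-\tfrac23\big)U_1\le0.154\,U_1,\\
0\le h(z_+)+h_1(z_+)\sigma-h(Z)&\le\big(\tfrac23-h_1(z_+)\big)U_3\le0.109\,U_3 ,
\end{align*}
the lower bounds being due to $h_2\le0$. By \eqref{Gam}, $|D^2\mathsf f|\le1.93|h_2|$ and $|D^2(h+\Gamma)|\le2|h_2|$. So the first order Taylor remainders in $s$ of the three variable terms of $\Xi$ add up to at most $0.3\,U$. Since $w_1+w_2=\sigma+U$ and $|D\mathsf f(z_-)|\le0.86$, we get
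\[
|\Xi-\Xi_0-\Xi_1\sigma|\le1.16\,U ,
\]
where $\Xi_0$ is the value of $\Xi$ at $x=y=z_-$ and $\Xi_1:=D\mathsf f(z_-)-D(h+\Gamma)(z_+)$.

If the terms containing $\mathcal R$ are left out, the table gives
\[
\Xi_0\approx16.344+(1.040+0.345\,m)i,\qquad\Xi_1\approx0.149+0.326\,i,
\]
and
\[
\Xi_0-\frac{3\mu}{1-\mu}\,\Xi_1\approx\Lambda:=16.743+(1.020+0.345\,m)i .
\]
By \eqref{Gam}, the omitted terms change $\Xi_0$ by at most $0.383$ and $\Xi_1$ by at most $0.088$. Thus $|\Xi_1|\le0.45$, and the error in $\Lambda$, rounding included, is at most $0.49$. From \eqref{B}, \eqref{means} and Lemma~\ref{lemA} we conclude that
\begin{equation}\label{Bapp}
\Big|B-\Lambda\,\E e^{-\mu\sigma}-7.172\,e^{-3\pi i/4}\,\E e^{\mu(w_1-\sigma)}\Big|\le1.57+0.45\,\bar\sigma+1.16\,\bar U .
\end{equation}

\emph{Step 2: the phases.} Multiply the two explicit terms in \eqref{Bapp} by $e^{i(0.3+0.4\bar\sigma)}$. Their real parts become $|\Lambda|\,\E\cos\phi_1$ and $7.172\,\E\cos\phi_2$, where
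\[
\phi_1:=0.3+\arg\Lambda-0.4(\sigma-\bar\sigma),\qquad\phi_2:=0.3-\tfrac{3\pi}4+0.4(w_1-\sigma+\bar\sigma).
\]
We have $|\Lambda|\ge16.77$ and $0<\arg\Lambda\le0.082$. By \eqref{vars},
\[
\E\phi_1^2\le0.7,\qquad\E\phi_2^2\le\big(\tfrac{3\pi}4-0.3-0.2\,d\big)^2+0.16\,(4.82+0.16\,d)\le5-0.79\,d+0.04\,d^2 .
\]
The function $\cos\sqrt{\,\cdot\,}$ is convex and decreasing on $[0,\pi^2]$ and never less than $-1$. Hence, for $0<\phi_0<\pi$ and all real $\phi$,
\[
\cos\phi\ge\cos\phi_0-\frac{\sin\phi_0}{2\phi_0}(\phi^2-\phi_0^2).
\]
The choices $\phi_0=\sqrt{0.7}$ and $\phi_0=2$ give, respectively,
\[
|\Lambda|\,\E\cos\phi_1\ge11.23,\qquad7.172\,\E\cos\phi_2\ge-4.62+1.28\,d-0.066\,d^2 .
\]
Consequently,
\[
|B|\ge5.04+\big[1.28\,d-0.066\,d^2-0.45\,\bar\sigma-1.16\,\bar U\big].
\]
The bracket is concave in $(\bar\sigma,\bar U)$ and is at least $-0.08$ at the four corners of $[0,7]\times[0,2.32]$. Thus $|B|\ge4.96$, whereas $3\le|A|\le4.126$ by Lemma~\ref{lemA}.
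\end{proof}

\section{Generic non-convergence}\label{s6}

From now on $\ep<\ep_0$ is fixed, and constants may depend on it. We follow the classical principle that few orbits converge to an unstable equilibrium. This requires three facts: weak convergence implies strong convergence, solutions staying near a profile separate slowly, and the linearized flow has dense range. The first two rely on the following weight.

\begin{lemma}\label{weight}
Let $p\ge2$, $\bar\lambda<3$ and $N>0$. There are a weight $\tilde\omega$ comparable to $\omega_p$ and a cut-off $\vartheta\in C_c([0,\infty);[0,1])$ such that
\[
-V\tilde\omega'+\ep(\J_G-\vartheta\J_G^+)\tilde\omega\le-(p-\tfrac12)\tilde\omega
\]
whenever $0\le\lambda\le\bar\lambda$, $\ep N_p(G)\le1/4$ and $M_{p+2}(G)\le N$.
\end{lemma}

\begin{proof}
We have $V\le-c<0$ and $V/(1+z)\to-1$. Hence there is a non-increasing $\varphi\in C_c^1([0,\infty))$ such that $\tilde\omega:=e^\varphi\omega_p$ satisfies $-V\tilde\omega'\le-(p-\frac18)\tilde\omega$. As $\tilde\omega-\omega_p$ has compact support, $\J_G(\tilde\omega-\omega_p)=O(\omega_{p+1})$ at infinity. By \eqref{Jw}, $\ep\J_G\tilde\omega\le\frac38\tilde\omega$ outside a bounded interval. We take $\vartheta=1$ on that interval.
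\end{proof}

\begin{lemma}\label{strong}
In Corollary~\ref{narrow}, the convergence to the profile $\Phi$ holds in $X_7$.
\end{lemma}

\begin{proof}
\emph{Step 1: convergence in $L^1$.} Let $\tau_n\to\infty$. It suffices to show that $(F(\tau_n))$ is relatively compact in $L^1$. Let $\Sigma(\tau,t)$ be the evolution family on $L^1$ of $\partial_\tau u+\partial_z(Vu)=(1-\ep a_F)u$. Its translates in time converge strongly, since the coefficients converge. Cut $[\tau_n-T,\tau_n]$ into intervals $I=[t_0,t_0+\delta]$. Duhamel's formula gives
\begin{gather*}
F(\tau_n)=\Sigma(\tau_n,\tau_n-T)F(\tau_n-T)+\frac\ep2\sum_I\Sigma(\tau_n,t_0+\delta)B_I,\\
B_I:=\int_I\Sigma(t_0+\delta,t)\,(z^mF*F)(t)\,dt .
\end{gather*}
The limit of $\lambda$ is less than $3$. For large $T$, characteristics which survive during a time $T$ therefore start beyond $ce^{T/2}$. By the bound on $M_4$, the first term is $O(e^{-T})$.

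Up to $O(\delta^2)$ in total variation, $B_I$ is the image of the measure $KF(t_0,x)F(t_0,y)\,dx\,dy\,dt$, restricted to surviving characteristics, under the map
\[
\Psi(t,x,y):=\xi\big(t_0+\delta;\,t,\ \xi(t;t_0,x)+\xi(t;t_0,y)\big).
\]
The derivative $\partial_t\Psi$ is $\partial_z\xi$ times $V(x)+V(y)-V(x+y)$, evaluated at the current positions. For the limiting velocity, the latter function is strictly increasing in $x$, so it vanishes on a null set. Given $\eta>0$, narrow convergence thus allows us to restrict $(x,y)$ to a compact subset of $(0,\infty)^2$ on which it does not vanish. This subset does not depend on $\delta$, and the error is at most $\eta\delta$ for large $n$.

On this subset, for small $\delta$, both $\Psi$ and $\partial_t\Psi$ converge uniformly as $n\to\infty$, and $\partial_t\Psi$ stays away from zero. The images of $dt$ under $\Psi(\cdot,x,y)$ then converge in $L^1$, uniformly in $(x,y)$, to a compact family. The closed convex hull of that family is compact too. So $F(\tau_n)$ is asymptotically within $Ce^{-T}+C_T(\eta+\delta)$ of a compact set. We let $\delta\to0$, then $\eta\to0$, then $T\to\infty$.

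\emph{Step 2: convergence in $X_7$.} Lemma~\ref{weight} applies with $p=8$ and $G=F(\tau)$ for large $\tau$. Writing $F*F=\Phi*F+(F-\Phi)*F$, we see that
\[
\|\vartheta\J_F^+F\|_8\le C+C\|F-\Phi\|_{L^1}\|F\|_8 .
\]
By \eqref{char} and comparison,
\[
\|F(\tau)\|_8\le C+C\int_0^\tau e^{t-\tau}\|F(t)-\Phi\|_{L^1}\|F(t)\|_8\,dt ,
\]
so $F$ is bounded in $X_8$. With Step 1, this implies $Q(F)\to Q(\Phi)$ locally uniformly. Now integrate the equality in \eqref{char} along characteristics over $[\tau-T,\tau]$, for $F$ and for $\Phi$. The initial values contribute $O(e^{2T}\omega_8(ce^{T/2}))=O(e^{-2T})$, and the difference of the integral terms tends to zero as $\tau\to\infty$. Hence $F\to\Phi$ locally uniformly, and therefore in $X_7$.
\end{proof}

\begin{lemma}\label{sep}
Let $\Phi$ be a profile and $\gamma>0$. There are $\eta,C>0$ with the following property. If two solutions satisfy $\|F_i(\tau)-\Phi\|_7\le\eta$ for all $\tau\ge T$, then $H=W_{F_1}-W_{F_2}$ satisfies
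\[
\|H(\tau)\|_2\le Ce^{\gamma(\tau-t)}\|H(t)\|_2,\qquad\tau\ge t\ge T .
\]
\end{lemma}

\begin{proof}
Take $\vartheta$ from Lemma~\ref{weight} with $p=2$, and separate from \eqref{lin} the term
\[
\mathcal Ku:=\ep\vartheta\J_G^+u+\ell(u)z^{1/3}F_2 .
\]
For small $\eta$, the remaining evolution family $\mathcal S$ satisfies $\|\mathcal S(\tau,t)\|\le Ce^{-(\tau-t)/2}$ on $X_2$. We use a subscript $\Phi$ for the case $F_1=F_2=\Phi$. The operator $\mathcal K_\Phi$ is compact and $\|\mathcal K-\mathcal K_\Phi\|\le C\eta$. In particular, $\mathcal M:=\U_\Phi(1,0)$ is a compact perturbation of $\mathcal S_\Phi(1,0)$, so it has finitely many spectral values outside the unit disc. Decreasing $\gamma$, we may assume that none has modulus $e^\gamma$.

If the lemma fails, there are pairs with $\eta_n\to0$ for which, after a shift of time,
\[
\max_{\tau\ge0}e^{-\gamma\tau}\|H_n(\tau)\|_2>n\|H_n(0)\|_2 .
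\]
The maximum is attained at some $\tau_n$ because $H_n$ is bounded, and $\tau_n\to\infty$ by Lemma~\ref{evol}. The functions $u_n(t):=H_n(\tau_n+t)/\|H_n(\tau_n)\|_2$ satisfy $\|u_n(t)\|_2\le e^{\gamma t}$ for $t\ge-\tau_n$. For fixed $t$ and $T'$, Duhamel's formula and Lemma~\ref{evol}(ii) give
\[
u_n(t)=O(e^{-T'/2})+\int_{t-T'}^t\mathcal S_\Phi(t,t')\mathcal K_\Phi u_n(t')\,dt'+o(1).
\]
Hence $(u_n(t))$ is relatively compact. In the limit we obtain a sequence $(u(t))_{t\in\mathbb Z}$ with $u(t+1)=\mathcal Mu(t)$, $\|u(0)\|_2=1$ and $\|u(t)\|_2\le e^{\gamma t}$. The spectral component of $u(0)$ outside the circle of radius $e^\gamma$ vanishes, as we see by letting $t\to\infty$. The component inside vanishes by letting $t\to-\infty$. This is a contradiction.
\end{proof}

\begin{lemma}\label{dense}
If $F$ is a solution with $F(0)\in\mathcal D$ and $T>0$, then $\U_F(T,0)X^0$ is dense in $X^0$.
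\end{lemma}

\begin{proof}
We first show that $F\le Ce^{-az}$ on $[0,T]$ for some $a>0$. For $N\ge1$, put
\[
b:=N^{-1}e^{-N\tau},\qquad e_n(z):=\sum_{p=1}^n\frac{(bz)^p}{p!},\qquad E_n:=\frac1b\int e_nF\,dz .
\]
We have $\partial_\tau(e_n/b)\le-\frac N2ze_{n-1}$ and $e_n(x+y)-e_n(x)-e_n(y)\le e_{n-1}(x)e_{n-1}(y)$. Therefore
\[
E_n'\le C_T(1+E_n)+\ep bE_n^2+\Big(\ep E_n-\frac N2\Big)\int ze_{n-1}F\,dz .
\]
As long as $E_n\le N$, this bounds $E_n$ independently of $n$ and $N$. For large $N$ we obtain a bounded exponential moment on $[0,T]$. It follows that $\J_Fe^{-a\,\cdot}\le C(1+az)e^{-az}$ for all small $a$. By \eqref{char}, $F$ then lies below a supersolution $C\exp(C\tau-a_0e^{-C\tau}z)$, which proves the claim.

Now let $0<\tau_1\le T$ and let $u_1\in X^0$ have compact support. We solve the linearized equation backwards from $u(\tau_1)=u_1$, with the boundary value $u(\tau,0)=u_1(0)$, by Ovsyannikov's method. For $b\in[a/4,a/2]$ we use the norms
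\[
|u(\tau)|_b:=\sup_z\exp(be^{\tau-\tau_1}z)\,|u(\tau,z)| .
\]
Since $V\ge-2-z$, backward transport is uniformly bounded in these norms. For $b'<b$, the right-hand side of \eqref{lin} has $|\cdot|_{b'}$-norm at most $C|u|_b/(b-b')$. So on an interval of length $\delta$, the $n$-th term of the Duhamel series has $|\cdot|_{a/4}$-norm at most $C(Cn\delta)^n|u_1|_{a/2}/n!$. The series converges for some $\delta>0$ independent of $u_1$ and $\tau_1$.

With $\tau_0:=(\tau_1-\delta)_+$ we thus have $u_1=\U_F(\tau_1,\tau_0)u(\tau_0)$, and $u(\tau_0)\in X^0$ by Lemma~\ref{evol}(iii). Hence $\U_F(\tau_1,\tau_0)$ has dense range in $X^0$. So does $\U_F(T,0)$, which is a finite product of such operators.
\end{proof}

Set $\gamma:=1/(7|\log\ep|)$. By Theorem~\ref{inst}(i), there is no profile $\Phi$ which satisfies, for some $C$,
\begin{equation}\label{false}
\|\U_\Phi(t,0)u\|_2\le Ce^{\gamma t}\|u\|_2\qquad\text{for all }t\ge0,\ u\in X^0 .
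\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The everywhere positive data form a dense $G_\delta$ subset of $\mathcal D$, and their solutions are positive. For them, $\lambda(\tau)\to\infty$ is excluded by \eqref{grow}. It is thus enough to show that the set $\mathcal C$ of positive data for which $\lambda$ has a finite limit is meagre.

Since $X_7$ is separable, the set of profiles is covered by countably many open balls whose centers $\Phi_i$ are profiles and whose radii $\eta_i$ are given by Lemma~\ref{sep}. By Corollary~\ref{narrow} and Lemma~\ref{strong}, $\mathcal C$ is the union over $i$ and $T\in\mathbb N$ of the sets
\[
\mathcal C_{i,T}:=\{F_0\in\mathcal C:\ \|F(\tau)-\Phi_i\|_7\le\eta_i\text{ for all }\tau\ge T\}.
\]
Suppose that some $\mathcal C_{i,T}$ is dense in a non-empty open set $\mathcal O\subset\mathcal D$. The inequality $|F(\tau)-\Phi_i|\le\eta_i\omega_7$ is preserved under weak limits. By continuous dependence, it holds for all $\tau\ge T$ and all data in $\mathcal O$.

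Pick $F_0\in\mathcal C_{i,T}\cap\mathcal O$, with solution $F$ and limit profile $\Phi$. Let $u\in C_c^1([0,\infty))\cap X^0$. As $F_0$ is positive, $F_0-\delta u'\in\mathcal O$ for small $\delta$. Let $F^\delta$ be the corresponding solution. By Lemma~\ref{evol}(ii), applied to the pairs $(F^\delta,F)$,
\[
\delta^{-1}\big(W_{F^\delta}-W_F\big)(\tau)\to\U_F(\tau,0)u\quad\text{in }X_2\text{ as }\delta\to0 .
\]
Lemma~\ref{sep} therefore gives, with a constant $C$ depending only on $\Phi_i$ and $\gamma$,
\[
\|\U_F(\tau+t,\tau)w\|_2\le Ce^{\gamma t}\|w\|_2,\qquad\tau\ge T,\ t\ge0,
\]
for all $w$ of the form $\U_F(\tau,0)u$. These $w$ are dense in $X^0$ by Lemma~\ref{dense}, so the estimate holds for all $w\in X^0$. Letting $\tau\to\infty$ and using Lemmas~\ref{strong} and~\ref{evol}(ii), we obtain \eqref{false}, a contradiction. Thus every $\mathcal C_{i,T}$ is nowhere dense and $\mathcal C$ is meagre.

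Finally, since $M_1=1$, narrow convergence of $F(\tau)$ to a non-zero finite measure implies that $M_0$ and $M_{1/3}$ have positive limits. Then $\lambda$ converges. The last assertion now follows from Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inst}(ii)]
Suppose that the assertion fails. Choose compactly supported data in $\mathcal D$, positive on $[0,n]$, which converge to $\Phi$ in $X_7$ as $n\to\infty$. Their solutions $F_n$ then converge to $\Phi$ in $X_7$, uniformly in time. For large $n$, Lemma~\ref{sep} applies to $F_n$ and its perturbations $F_n^\delta$, defined as in the previous proof. Hence $\|\U_{F_n}(t,0)u\|_2\le Ce^{\gamma t}\|u\|_2$ for each $u\in C_c^1([0,\infty))\cap X^0$ and large $n$. Letting $n\to\infty$ and using density, we again obtain \eqref{false}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal., 22 (1976), pp.~366--389.
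\bibitem{CG} J.-F. Collet and T.~Goudon, \emph{Lifshitz--Slyozov equations: the model with encounters}, Transport Theory Statist. Phys., 28 (1999), pp.~545--573.
\bibitem{FMW} M.~Fradelizi, M.~Madiman, and L.~Wang, \emph{Optimal concentration of information content for log-concave densities}, in High Dimensional Probability VII, Birkh\"auser, 2016; arXiv:1508.04093.
\bibitem{GLS} A.~K. Giri, Ph.~Lauren\c{c}ot, and S.~Si, \emph{Well-posedness of the growth-coagulation equation with singular kernels}, arXiv:2408.02457 (2024).
\bibitem{GLT} T.~Goudon, F.~Lagouti\`ere, and L.~M. Tine, \emph{Simulations of the Lifshitz--Slyozov equations: the role of coagulation terms in the asymptotic behavior}, Math. Models Methods Appl. Sci., 23 (2013), pp.~1177--1215.
\bibitem{HLN} M.~Herrmann, Ph.~Lauren\c{c}ot, and B.~Niethammer, \emph{Self-similar solutions with fat tails for a coagulation equation with nonlocal drift}, arXiv:0901.4074 (2009).
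\bibitem{HNV} M.~Herrmann, B.~Niethammer, and J.~J.~L. Vel\'azquez, \emph{Self-similar solutions for the LSW model with encounters}, J. Differential Equations, 247 (2009), pp.~2282--2309.
\bibitem{HNV2} M.~Herrmann, B.~Niethammer, and J.~J.~L. Vel\'azquez, \emph{Instabilities and oscillations in coagulation equations with kernels of homogeneity one}, arXiv:1606.09405 (2016).
\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{The Lifshitz--Slyozov equation with encounters}, Math. Models Methods Appl. Sci., 11 (2001), pp.~731--748.
\bibitem{LWY} M.~Lichtner, M.~Wolfrum, and S.~Yanchuk, \emph{The spectrum of delay differential equations with large delay}, SIAM J. Math. Anal., 43 (2011), pp.~788--802.
\bibitem{LS} I.~M. Lifshitz and V.~V. Slyozov, \emph{The kinetics of precipitation from supersaturated solid solutions}, J. Phys. Chem. Solids, 19 (1961), pp.~35--50.
\bibitem{NP} B.~Niethammer and R.~L. Pego, \emph{Non-self-similar behavior in the LSW theory of Ostwald ripening}, J. Statist. Phys., 95 (1999), pp.~867--902.
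\bibitem{Wag} C.~Wagner, \emph{Theorie der Alterung von Niederschl\"agen durch Uml\"osen (Ostwald-Reifung)}, Z. Elektrochem., 65 (1961), pp.~581--591.
\bibitem{ZMNA} R.~T. Zaks, S.~A. Matveev, M.~A. Nikishina, and D.~V. Alexandrov, \emph{Numerical solution of Smoluchowski coagulation equation combined with Ostwald ripening}, arXiv:2601.14011 (2026).
\end{thebibliography}

\end{document}
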